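\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Zeros of globally non-oscillating equations]{Globally non-oscillating linear differential equations: a criterion and sharp bounds for the number of zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a linear differential equation with polynomial coefficients is globally non-oscillating exactly when its normal form is Fuchsian and has no two distinct exponents with equal real parts at any singular point. This corrects a criterion of Novikov and Shapiro. We then make the criterion quantitative. For equations of order $k$ with three singular points, coefficients of size $M\ge C_0k^2$ and exponents of tilt at most $K$, the maximal number of zeros is $M(K\min(K,k)+k\log 2K)$, up to absolute constant factors. The upper bound extends to any number of singular points and is uniform near resonances and collisions of exponents. We also extend P\'olya's bound for the zeros of an exponential polynomial in a strip to complex exponents, with the exact leading coefficient.
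\end{abstract}

\subjclass[2020]{Primary 34M10, Secondary 34M03, 30C15}
\keywords{Fuchsian equations, global non-oscillation, exponential polynomials}
\maketitle

\section{Introduction}

We begin with the terminology of Novikov and Shapiro \cite{NS}. After division by the leading coefficient, a linear equation of order $k\ge2$ with polynomial coefficients reads
\begin{equation}\label{eq:main}
f^{(k)}+a_1(t)f^{(k-1)}+\dots+a_k(t)f=0,\qquad a_j\in\bC(t).
\end{equation}
Let $S=S_0\cup\{\infty\}$, where $S_0\subset\bC$ is a finite set containing the poles of all $a_j$. We allow ordinary points in $S$ and assume that $|S_0|\ge2$. This convention does not affect the criterion below, whose proof is local at the singular points. Zeros are always counted with multiplicities.

\begin{defi}
An \emph{admissible cut} is a tree in $\bC P^1$ with vertex set $S$ whose edges are regular $C^1$ arcs up to their endpoints. Equation \eqref{eq:main} is \emph{globally non-oscillating} if, in the complement of each admissible cut, each nontrivial solution has finitely many zeros.
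\end{defi}

\begin{defi}
A finite set $\{\la_1,\dots,\la_n\}\subset\bC$ is \emph{ordered} if it can be numbered so that all $\Delta_j=\la_{j+1}-\la_j$ have positive real parts. Its \emph{tilt} and \emph{energy} are
$$K=\max_j\frac{|\Delta_j|}{\Re\Delta_j},\qquad E=\sum_j\frac{|\Delta_j|^2}{\Re\Delta_j}.$$
For $n=1$ we put $K=1$, $E=0$. When these words are applied to characteristic exponents, multiplicities are ignored.
\end{defi}

The main theorem of \cite{NS} asserts that \eqref{eq:main} is globally non-oscillating if and only if it is Fuchsian with ordered exponents at each singular point. The Fuchsian condition is in fact not necessary: the equation $f''-2f'+f=0$ is irregular at infinity, and its solutions $(a+bt)e^t$ have at most one zero. Recall that multiplying the unknown by $\exp(\frac1k\int a_1)$ brings \eqref{eq:main} to its \emph{normal form}, in which $a_1=0$, and preserves the zeros. The correct statement is as follows.

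\begin{tm}\label{th:crit}
Equation \eqref{eq:main} is globally non-oscillating if and only if
\begin{itemize}
\item[(i)] its normal form is Fuchsian;
\item[(ii)] the exponents of the normal form are ordered at each singular point.
\end{itemize}
If either condition fails, then for every admissible cut some nontrivial solution has infinitely many zeros in its complement.
\end{tm}

Our main concern is the number of zeros. Explicit bounds near a Fuchsian point go back to Roitman and Yakovenko \cite{RY}. Their method underlies the global results of \cite{NY,BY,BNY} and the recent polynomial bound for Abelian integrals \cite{DLS}, but it requires real exponents. For ordered complex exponents, the argument of \cite{NS} gives a bound involving unspecified constants from the Frobenius series, as well as the quantity $\Theta=\max_j(\Re\Delta_j)^{-1}$, which blows up when two exponents collide. We show that neither is needed.

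Define the \emph{size} of \eqref{eq:main} by
$$M=k^2+\max_{1\le j\le k}\ \sup_{t\in\bC\setminus S_0}\dist(t,S_0)\,|a_j(t)|^{1/j}.$$
It is finite exactly when the equation is Fuchsian. A \emph{standard cut} consists of a shortest spanning tree of $S_0$ with straight edges, together with a ray leaving the convex hull of $S_0$ at one of its vertices $p_0$. Fix a standard cut, and let $\cN$ be the supremum of the number of zeros of a nontrivial solution in its complement. Put $R=\operatorname{diam}S_0$ and $r_p=\dist(p,S_0\setminus\{p\})$. Throughout, $c,C,C_0,C_1,\dots$ are positive absolute constants.

\begin{tm}\label{th:bound}
Let \eqref{eq:main} be Fuchsian of size $M$, with ordered exponents of tilt $K_p$ and energy $E_p$ at each $p\in S$. Then
$$\frac17\max_{p\in S}E_p\le\cN\le C\sum_{p\in S}\bigl(E_p+k^2K_p+kM\log 2K_p\bigr)+CM\sum_{p\in S_0}\log\frac{2R}{r_p}.$$
\end{tm}

By Theorem~\ref{th:crit}, this covers every globally non-oscillating equation, after passing to the normal form. The resulting dependence on the order, the size and the tilt is optimal in all three parameters simultaneously.

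\begin{tm}\label{th:sharp}
Let $S=\{0,1,\infty\}$, with the cut $[0,+\infty]$. Let $\cN(k,M,K)$ be the supremum of $\cN$ over all equations of order $k$ and size at most $M$ whose exponents at each point of $S$ are ordered with tilt at most $K$. For all $k\ge2$, $K\ge1$ and $M\ge C_0k^2$,
$$c\le\frac{\cN(k,M,K)}{M\bigl(K\min(K,k)+k\log 2K\bigr)}\le C.$$
\end{tm}

\begin{rem}
The main tool is Proposition~\ref{pr:const}. It says that the maximal number of zeros in the strip $|\Im z|\le h$ of an exponential polynomial with $k$ given ordered exponents lies between $hE/\pi$ and $(1+\eps)hE/\pi+CKk^2/\eps$. For real exponents $E=\la_n-\la_1$, and the leading term is P\'olya's \cite[Part III]{PS}. For complex exponents, the estimates of \cite{Tij,Vo,KY} concern bounded domains. The estimate for a strip in \cite{NS} depends on $\Theta$ and does not have the exact leading term.
\end{rem}

\begin{rem}
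It is proposed in \cite{NS} to bound the zeros by covering the slit sphere with finitely many disconjugacy domains. Remark~\ref{rm:cover} shows that such a covering by subdomains need not exist, already for $k=3$.
\end{rem}

We do not claim that the dependence on $|S|$ in Theorem~\ref{th:bound} is optimal. We also leave the following question open.

\medskip\noindent
{\bf Problem.} Can $k^2$ be replaced by $k$ in Proposition~\ref{pr:const}?

\section{Proofs}

We write $z=x+iy$ and $\nabla v=v_x-iv_y$, so that $\nabla\Re(\la z)=\la$. Zeros are mostly counted as the mass of $\frac1{2\pi}\Delta\log|f|$. The function $q(\zeta)=|\zeta|^2/\Re\zeta$ is convex and homogeneous on the right half-plane, hence subadditive. In particular, passing to a subset of an ordered set increases neither its energy nor its tilt. We shall also use the inequality
\begin{equation}\label{eq:log}
\bigl|\log|u/v|\bigr|\le\gamma^{-1}|u-v|^\gamma\bigl(|u|^{-\gamma}+|v|^{-\gamma}\bigr),\qquad u,v\in\bC^*,\quad 0<\gamma\le1,
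\end{equation}
which follows from $\log(1+s)\le s^\gamma/\gamma$.

\medskip\noindent
Step 1. Solutions with many zeros.

We first prove the last assertion of Theorem~\ref{th:crit}. Let the equation be in normal form, and let $t$ be a local coordinate at $p\in S$.

Suppose that $p$ is irregular. We use the Hukuhara--Turrittin theorem \cite[\S19]{Wa}. There is a basis of formal solutions with exponential factors $e^{Q_1},\dots,e^{Q_k}$, where the $Q_j$ are polynomials without constant term in a negative fractional power of $t$, not all zero. For each $j$, in a sufficiently narrow sector around any given direction, there is an actual solution $f_j=e^{Q_j}t^{\rho_j}(1+o(1))$.

The Wronskian is constant, so $\sum Q_j=0$, and we may assume $Q_1\ne Q_2$. Take the leading term of $Q_1-Q_2$ as a new variable $\zeta$, and choose a direction along which $\zeta$ is imaginary. Then $\log(f_1/f_2)=\zeta+o(\zeta)$ in a sector around an imaginary semiaxis. By Rouch\'e's theorem, $f_1/f_2$ takes each nonzero value at a sequence of points of this sector tending to $p$.

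Suppose that $p$ is Fuchsian, and put $t=e^z$. For each exponent $\la_j$, the Frobenius method gives a solution
\begin{equation}\label{eq:frob}
f_j=e^{\la_jz}(1+o(1)),\qquad x\to-\infty,\quad y\text{ bounded}.
\end{equation}
If $\la_1-\la_2$ is nonzero and imaginary, then by Rouch\'e's theorem $f_1/f_2$ again takes each nonzero value at a sequence tending to $p$ within a sector of finite opening.

Now fix an admissible cut. In both cases, the values of $f_1/f_2$ at the points lying over the cut form a set of zero area. Choose $a\ne0$ outside this set. Near $p$, a sector of finite opening meets only finitely many lifts of the complement of the cut. One of them therefore contains infinitely many zeros of $f_1-af_2$, as required.

\begin{lm}\label{lm:lower}
At a Fuchsian point with ordered exponents of energy $E$, every semistrip $\{x<x_0,\ |y-y_0|<h\}$ in the logarithmic chart contains at least $hE/\pi$ zeros of some nontrivial solution.
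\end{lm}

\begin{proof}
Put $z_j=-(n-j)X+iy_j$, $c_1=1$, $c_{j+1}=-c_je^{-\Delta_jz_j}$, and $f=\sum c_jf_j$ with $f_j$ from \eqref{eq:frob}. As $X\to+\infty$, the function $f(z_j+w)/(c_je^{\la_j(z_j+w)})$ tends to $1-e^{\Delta_jw}$ locally uniformly. The imaginary parts of the zeros of the limit form a progression with step $2\pi/q(\Delta_j)$. For a suitable $y_j$, this gives at least $hq(\Delta_j)/\pi$ zeros in the semistrip at bounded distance from $z_j$. Sum over $j$.
\end{proof}

At most seven edges of a standard cut meet at a vertex. Lemma~\ref{lm:lower} with $h=\pi/7$ therefore gives the lower bound in Theorem~\ref{th:bound}.

\medskip\noindent
Step 2. Reduction to a semistrip.

Consider an equation with holomorphic coefficients
\begin{equation}\label{eq:loc}
f^{(k)}+b_1f^{(k-1)}+\dots+b_kf=0,\qquad |b_j(z)|\le M^j,\quad M\ge k^2.
\end{equation}
For a nontrivial solution $f$, the vector $F=(f^{(j)}/(2M)^j)_{0\le j<k}$ satisfies $F'=A(z)F$, where $\|A(z)\|\le4M$ in the Euclidean operator norm. Thus $\log|F|$ is $4M$-Lipschitz on convex domains. The first assertion of the next lemma is of a well-known type, cf.\ \cite{Y}.

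\begin{lm}\label{lm:disk}
If \eqref{eq:loc} holds in $|z-z_0|<5$, then $f$ has at most $CM$ zeros in $|z-z_0|\le1$, and the integral of $(|F|/|f|)^{1/(21k)}$ over this disk is at most $C$.
\end{lm}

\begin{proof}
Let $r=k/M\le1/2$ and $|z_1-z_0|\le1$. By Cauchy's estimates, $|f(z_2)|\ge|F(z_1)|/2$ for some $z_2$ with $|z_2-z_1|\le r$. For $z_1=z_0$, Jensen's inequality in $|z-z_2|\le4$ gives the first assertion.

The subharmonic function $u=\frac1{21k}\log|f/f(z_2)|$ is less than $1$ in $|z-z_2|<4r$ and vanishes at $z_2$. For every such function, $\int_{|z-z_2|<2r}e^{-u}\le Cr^2$, see \cite[\S4.4]{Ho}. Hence the integral of $(|F|/|f|)^{1/(21k)}$ over $|z-z_1|<r$ is at most $Cr^2$. Cover the unit disk by $Cr^{-2}$ such disks.
\end{proof}

\begin{prop}\label{pr:semi}
Suppose that \eqref{eq:loc} holds for $x<0$, and that the $b_j$ are holomorphic functions of $e^z$ in the unit disk. Suppose that the characteristic roots of the limit equation at $x=-\infty$ are ordered, with tilt $K$ and energy $E$. Then every nontrivial solution has at most
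$$C(E+Kk^2+kM\log2K)$$
zeros in the semistrip $\{x\le-5,\ |y|\le\pi\}$.
\end{prop}

This is proved in Step 5. Let us first deduce the upper bounds of the Introduction.

Put $D=t\partial_t$. The coefficient of $D^{n-i}$ in $t^n\partial_t^n$ and that of $t^{n-i}\partial_t^{n-i}$ in $D^n$ are Stirling numbers, of modulus at most $n^{2i}$. So bounds $\beta^j$ for the coefficients of a monic operator of order $k$ in one of these two bases give bounds $(\beta+k^2)^j$ in the other. Consequently, in the charts $t=p+\frac12r_pe^z$ and $t=p_0+2Re^{-z}$, Proposition~\ref{pr:semi} applies to \eqref{eq:main} with $3M$ in place of $M$. It bounds the zeros in every sector of opening $2\pi$ in the disks
\begin{equation}\label{eq:disks}
|t-p|\le e^{-5}r_p/2\quad(p\in S_0),\qquad |t-p_0|\ge2e^5R.
\end{equation}

Cover the rest of the plane by disks with centers $t$ and radii $\dist(t,S_0)/10$. The points whose nearest point of $S_0$ is $p$, at a distance between $2^i$ and $2^{i+1}$, need at most $C$ such disks. So $C\sum_p\log(2R/r_p)$ disks suffice. By Lemma~\ref{lm:disk}, each of them contains at most $CM$ zeros of any branch of a solution.

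The complement of any admissible cut is a union of finitely many curvilinear sectors of bounded opening and a set with relatively compact lift to the universal cover of $\bC\setminus S_0$. Applied to the normal form, the above estimates therefore prove the sufficiency in Theorem~\ref{th:crit}.

For Theorem~\ref{th:bound}, it remains to check that a standard cut divides each of our disks, including those in \eqref{eq:disks}, into at most $C$ pieces. The edges do not cross and the degrees are bounded. So it suffices to show that at most $49$ edges of the spanning tree can pass within $\rho/2$ of a point $t$ while having both ends at distance at least $\rho$ from $t$.

Divide the plane into seven equal sectors at $t$. If there were more such edges, two of them, $[u,v]$ and $[u',v']$, would have $u,u'$ in one sector and $v,v'$ in one sector. Let $[u,v]$ be the longer. Each of these edges is at least as long as the distance from $t$ to either of its ends. Hence $|u-u'|<\max(|u-t|,|u'-t|)\le|u-v|$, and likewise $|v-v'|<|u-v|$. Replacing $[u,v]$ by one of $[u,u']$, $[v,v']$ gives a shorter spanning tree, a contradiction.

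Finally, all exponents have modulus at most $CM$. Thus
$$E_p\le\min\Bigl(K_p\sum|\Delta_j|,\ K_p^2\sum\Re\Delta_j\Bigr)\le CMK_p\min(k,K_p).$$
Since $k^2\le M$, the upper bound in Theorem~\ref{th:sharp} follows from Theorem~\ref{th:bound}.

\medskip\noindent
Step 3. Exponential polynomials.

An exponential polynomial of \emph{order at most $k$} is a nontrivial solution of $P(d/dz)f=0$, where $P$ is monic and $\deg P\le k$. The roots of $P$ are its exponents. Let $N(f,h)$ be the number of zeros of $f$ in $|y|\le h$.

\begin{prop}\label{pr:const}
If $f$ has order at most $k$ and ordered exponents of tilt $K$ and energy $E$, then for $h>0$ and $0<\eps\le1$,
$$N(f,h)\le(1+\eps)\frac{hE}{\pi}+\frac{CKk^2}{\eps}.$$
For every ordered set of exponents and every $h>0$, some $f$ has $N(f,h)\ge hE/\pi$.
\end{prop}

The second assertion is a case of Lemma~\ref{lm:lower}. For the first, we start from the idea of \cite{NS} of following the dominant term of $f$ along the strip. Here the terms are replaced by blocks of terms, which are subdivided one scale at a time. We need three lemmas. The first two hold for arbitrary complex exponents.

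\begin{lm}\label{lm:extract}
Let $G$ be a bounded open set whose piecewise smooth boundary $\Gamma$ contains no exponent, and let $f_G$ be the part of $f$ with exponents in $G$. For every horizontal segment $I$ of length $r$ and every $z\in\bC$,
$$|f_G(z)|\le r|\Gamma|\max_{\la\in\Gamma,\ t\in I}|f(t)e^{\la(z-t)}|\prod_{P(\mu)=0}\Bigl(1+\frac{2k}{r|\la-\mu|}\Bigr).$$
Here $|\Gamma|$ is the length, and the roots $\mu$ are taken with multiplicities.
\end{lm}

\begin{proof}
We may take $I=[0,r]$. Let $\eta$ be the convolution of the Heaviside function with $k$ uniform probability densities on $[0,r/k]$. Then $\eta=0$ to the left of $I$, $\eta=1$ to the right of $I$, and $|\eta^{(j)}|\le(2k/r)^j$ for $j\le k$. It suffices to prove that
$$f_G(z)=-\frac1{2\pi i}\int_\Gamma\int_If(t)e^{\la(z-t)}\,\frac{P(\la-\partial_t)\eta(t)}{P(\la)}\,dt\,d\la.$$
Perturbing $P$ and keeping the initial data of $f$, we may assume that the roots are simple, and then by linearity that $f=e^{\mu t}$. For $\Re\la>\Re\mu$, integration by parts gives $\int_\bR e^{(\mu-\la)t}P(\la-\partial_t)\eta\,dt=0$. Hence the same integral over $I$ equals $-P(\la)e^{(\mu-\la)r}/(\la-\mu)$. This holds for all $\la$ by analyticity, and the residue theorem finishes the proof.
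\end{proof}

We recall the Tur\'an--Nazarov inequality \cite{Na}. If $f$ has order at most $k$ and its exponents satisfy $|\Re\mu|\le s$, then
$$\max_I|f|\le e^{s|I|}\bigl(C|I|/|Z|\bigr)^{k}\sup_Z|f|$$
for every real segment $I$ and every $Z\subset I$ of positive measure. Multiple exponents are included by passing to the limit. Write $7I$ for the concentric segment seven times as long as $I$.

\begin{lm}\label{lm:remez}
Let $f$ have order at most $k$. Let $I$ be a horizontal segment, $m_1=\max_I|f|$ and $m_7=\max_{7I}|f|$. Then
$$\int_I(m_7/|f|)^{1/(4k)}\,dx\le C|I|\,(m_7/m_1)^{1/(2k)}.$$
\end{lm}

\begin{proof}
Normalize so that $I=[-\frac12,\frac12]$ and $m_7=1$. Fix $\tau>0$ and put $Z=\{x\in I:|f(x)|\le e^{-\tau}\}$. By averaging the logarithm, we find $s\in[\tau/2,\tau/2+k]$ with
$$\prod_\mu\Bigl(1+\frac{2k}{|s-\Re\mu|}\Bigr)\Bigl(1+\frac{2k}{|s+\Re\mu|}\Bigr)\le C^k.$$
Let $G_\pm$ be the intersection of $\{\pm\Re\la>s\}$ with the union of the disks of radius $k$ about the exponents. Its boundary has length at most $Ck^2$. Lemma~\ref{lm:extract} for the segments $\pm[\frac52,\frac72]$ gives $|f_{G_\pm}|\le C^ke^{-2s}\le C^ke^{-\tau}$ on $I$.

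The Tur\'an--Nazarov inequality for $f-f_{G_+}-f_{G_-}$ now yields $m_1\le(C/|Z|)^ke^{-\tau/2}$. Thus $|Z|\le\min(1,Cm_1^{-1/k}e^{-\tau/(2k)})$. Integrating this bound for the distribution function proves the lemma.
\end{proof}

\begin{lm}\label{lm:max}
Let $v_1,\dots,v_m$ be smooth subharmonic functions on $\bC$, and let $\cE_1,\dots,\cE_m$ be real numbers. Suppose that everywhere
$$\Re(\nabla v_{a+1}-\nabla v_a)>0,\qquad q(\nabla v_{a+1}-\nabla v_a)\le\cE_{a+1}-\cE_a.$$
Let $V=\max v_a$, and let $a(z)$ be a maximizing index. Then $a(z)$ is nondecreasing in $x$ and unique almost everywhere, and, as measures,
$$\Delta V\le\sum_a\mathbf 1_{\{v_a=V\}}\Delta v_a+\partial_x\cE_{a(z)}.$$
\end{lm}

\begin{proof}
For $a<b$ the function $v_b-v_a$ strictly increases in $x$, which gives the claims about $a(z)$. Put $V_\beta=\beta^{-1}\log\sum e^{\beta v_a}$, $p_a=e^{\beta(v_a-V_\beta)}$ and $\xi_a=\nabla v_a$. By subadditivity of $q$,
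\begin{align*}
\Delta V_\beta-\sum p_a\Delta v_a&=\beta\sum_{a<b}p_ap_b|\xi_b-\xi_a|^2\\
&\le\beta\sum_{a<b}p_ap_b\Re(\xi_b-\xi_a)(\cE_b-\cE_a)=\partial_x\sum p_a\cE_a.
\end{align*}
Let $\beta\to+\infty$.
\end{proof}

\medskip\noindent
Step 4. Splitting the exponents into blocks.

Write $g_j=\Re\Delta_j$ for the gaps between consecutive exponents.

\begin{lm}\label{lm:split}
Let $f$ have order at most $k$ and ordered exponents of energy $E$ and tilt at most $K$. Let $h>0$, $0<\eps\le1$ and $g=k/(Kh)$. Split the exponents into blocks at all gaps $g_j\ge g$, and write $f=f_1+\dots+f_m$ accordingly. Assume that all exponents actually occur in $f$. Then
$$N(f,h)\le\sum_aN(f_a,2h)+(1+\eps)\frac{hE}\pi+\frac{CKk}{\eps}\sum_j\min(1,g_j/g).$$
\end{lm}

\begin{proof}
We may assume that $m\ge2$. Put $\ell=Kh=k/g$. Let $d_a$ be the sum of the gaps inside the $a$th block, $w_a=1+d_a/g$ and $W=\sum w_a$. Then $W\le2\sum_j\min(1,g_j/g)$.

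\smallskip
\emph{Majorants.} Let $\Omega_a$ be the closed $g/4$-neighborhood of the convex hull of the $a$th block. For $a<b$,
\begin{equation}\label{eq:cone}
\Re\zeta\ge g/2,\qquad|\zeta|\le3K\Re\zeta\qquad(\zeta\in\Omega_b-\Omega_a).
\end{equation}
In particular, $|\nabla q|=|\zeta|^2/(\Re\zeta)^2\le9K^2$ on this set. Let $\Delta_{j(a)}$ be the step from block $a$ to block $a+1$. By convexity, subadditivity and the bound $q(\Delta_j)\le K^2g_j$, we have
$$q\le q(\Delta_{j(a)})+K^2(d_a+d_{a+1}+5g)\quad\text{on }\Omega_{a+1}-\Omega_a.$$
Define $\cE_{a+1}-\cE_a$ to be the right-hand side. Then $\cE_m-\cE_1\le E+5K^2gW$.

Put $H_a(w)=\max_{\la\in\Omega_a}\Re(\la w)$ and
$$\hat v_a(z)=\sup_{w\in\bC}\bigl(\log|f_a(z+w)|-H_a(w)\bigr).$$
This function is finite and satisfies $\hat v_a(z+w)\le\hat v_a(z)+H_a(w)$. Hence it is Lipschitz with gradient in $\Omega_a$. As a continuous supremum of subharmonic functions, it is subharmonic. A radial mollification gives a smooth subharmonic $v_a$ with $\nabla v_a\in\Omega_a$ and $\hat v_a\le v_a\le\hat v_a+1$. Set $V=\max v_a$ and $R_a=\{v_a=V\}$. Then $|f_a|\le e^{v_a}$, $|f|\le ke^V$, and Lemma~\ref{lm:max} applies.

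\smallskip
\emph{A lower bound for $|f|$.} We claim that, on every horizontal segment $J\subset R_a$ of length at most $\ell$,
\begin{equation}\label{eq:mean}
\int_J\Bigl[(e^V/|f|)^{1/(4k)}+(e^V/|f_a|)^{1/(4k)}\Bigr]dx\le C\ell w_a.
\end{equation}
Let $I$ be a segment with center $z_0$ and length $r\le\ell/w_a$ such that $7I\subset J$. Fix $s\in\Re\Omega_a$ and put $\varphi(t)=f(t)e^{-s(t-z_0)-V(z_0)}$. The interval $\Re\Omega_a$ has length at most $gw_a\le k/r$. So $|V(t)-V(z_0)-s(t-z_0)|\le4k$ and $|\varphi|\le C^k$ on $7I$.

Apply Lemma~\ref{lm:extract} to the union of the disks of radius $g/4$ about the exponents of the $a$th block. It gives
$$|f_a(z_0+w)|\le(C\ell/r)^ke^{H_a(w)+V(z_0)}\max_I|\varphi|\qquad(w\in\bC).$$
Since $\hat v_a(z_0)\ge V(z_0)-1$, it follows that $\max_I|\varphi|\ge(r/C\ell)^k$. By Lemma~\ref{lm:remez},
$$\int_I(e^V/|f|)^{1/(4k)}dx\le C\sqrt{r\ell}.$$
The interior of $J$ is covered by such segments $I$, with $O(w_a)$ of length $\ell/w_a$ and $O(1)$ of length $2^{-i}\ell/w_a$ for each $i\ge1$. Summation bounds the first term in \eqref{eq:mean}. The same argument with $f_a$ in place of $f$ bounds the second.

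\smallskip
\emph{The sets $R_a$.} Let $a<b$, and let $z,z'$ lie in the strip $|y|\le2h$ with $x'-x\ge24\ell$. By \eqref{eq:cone},
\begin{equation}\label{eq:mono}
(v_b-v_a)(z')-(v_b-v_a)(z)\ge\tfrac g2(x'-x-12\ell)\ge\tfrac g4(x'-x).
\end{equation}
Let $X$ be the finite nonempty set of real points where the maximizing index is not unique, and put $\varrho(x)=\dist(x,X)$. Choose a smooth $\chi:\bR\to[0,1]$ with $\chi=1$ for $\varrho\le24\ell$, $\chi=0$ for $\varrho\ge26\ell$, and $|\chi''|\le C\ell^{-2}$. Write $1-\chi=\sum\chi_a$, where $\chi_a$ is supported in the interval $R_a\cap\bR$. In the strip $|y|\le2h$ we have two facts.

\begin{itemize}
\item[(A)] If $x\in\operatorname{supp}\chi_a$ and $b\ne a$, then $v_b(z)\le v_a(z)-g\varrho(x)/4$. To see this, apply \eqref{eq:mono} to $z$ and the right (if $b>a$) or left (if $b<a$) end of $R_a\cap\bR$.
\item[(B)] The part of $R_a$ lying over $\operatorname{supp}\chi$ is contained in two rectangles of width $50\ell$ and height $4h$. Indeed, let $x_-$ and $x_+$ be its extreme abscissas. By \eqref{eq:mono}, $a$ is the only maximizing index on $[x_-+24\ell,x_+-24\ell]$. So this interval misses $X$.
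\end{itemize}

\smallskip
\emph{Counting.} Choose a smooth $\psi(y)$ with values in $[0,1]$, equal to $1$ on $[-h,h]$, supported in $|y|\le(1+\eps)h$, and with $\int|\psi''|\le C/(\eps h)$. Each of $|\Delta(\chi\psi)|$, $|\Delta(\chi_a\psi)|$ is at most $|\psi''|+C\ell^{-2}\psi$, whose integral in $y$ is at most $C/(\eps h)$.

We have $\bigl|V-\log|f|\bigr|\le\log k+4k(e^V/|f|)^{1/(4k)}$. By (B) and \eqref{eq:mean}, the integral of this function over $\operatorname{supp}\chi$ is at most $Ck\ell W$ on each horizontal line of the strip. By the divergence theorem, the mass of $\Delta v_a$ in a rectangle from (B) is at most $C\ell\operatorname{diam}\Omega_a\le CKkw_a$. Green's formula and Lemma~\ref{lm:max}, together with $hK^2g=Kk$, now give
\begin{equation}\label{eq:trans}
\int\chi\psi\,\Delta\log|f|\le\int\chi\psi\,\Delta V+\frac{CKkW}\eps\le2(1+\eps)hE+\frac{CKkW}\eps.
\end{equation}

Over $\operatorname{supp}\chi_a$, fact (A) gives $V=v_a$ and $|f-f_a|\le ke^{V-g\varrho/4}$. By \eqref{eq:log} with $\gamma=1/(4k)$, the function $\bigl|\log|f/f_a|\bigr|$ is at most $Cke^{-\varrho/(16\ell)}$ times the integrand of \eqref{eq:mean}. Its integral over $\operatorname{supp}\chi_a$ on each horizontal line is therefore at most $Ck\ell w_a$. Hence
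\begin{equation}\label{eq:quiet}
\int\chi_a\psi\,\Delta\log|f|\le2\pi N(f_a,2h)+CKkw_a/\eps.
\end{equation}
If $\chi_a$ has unbounded support, we first truncate it far away, keeping the bound on its second derivative, and then pass to the limit. Adding \eqref{eq:trans} and all the inequalities \eqref{eq:quiet} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:const}]
Discard the exponents that do not occur in $f$, and apply Lemma~\ref{lm:split}. Its last term is at most $CKk^2/\eps$. Then apply the lemma repeatedly to the resulting blocks, with the same $k,K$ and with $\eps=1$.

At stage $i\ge1$ the half-width of the strip is $2^ih$, the threshold is $g^{(i)}=2^{-i}g$, and the remaining gaps satisfy $g_j<2g^{(i)}$. Such a gap contributes to the last two terms at most
$$C\bigl(2^ihK^2g_j+Kkg_j/g^{(i)}\bigr)=2CKk\,g_j/g^{(i)}.$$
Summing the geometric progression, each gap contributes $O(Kk)$ in total, and there are fewer than $k$ gaps. After finitely many stages every block is a polynomial times one exponential. These blocks have fewer than $k$ zeros altogether.
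\end{proof}

\medskip\noindent
Step 5. Variable coefficients.

We work under the assumptions of Proposition~\ref{pr:semi}. By the Schwarz lemma,
$$F'=(A+B(z))F,\qquad\|A\|\le4M,\qquad\|B(z)\|\le8Me^x,$$
where the constant matrix $A$ has the eigenvalues $\la_j$. Put $U=\log|F|$. We first approximate $U$ by a tropical polynomial. The proof is an exponential dichotomy argument in the spirit of \cite{Co}.

\begin{lm}\label{lm:trop}
Let $0<\delta\le M/2$, $T=C_1k\log(M/\delta)$ and $z_*\in\bC$. There is a function $\phi(z)=\max_j(c_j+\Re(\la_jz))$, with $c_j\in[-\infty,+\infty)$, such that
$$|U(z)-\phi(z)|\le7\delta|z-z_*|+T\qquad\text{for }x\le-T.$$
\end{lm}

\begin{proof}
By Cartan's lemma \cite[Ch.~I]{Le}, $|\det(\mu-A)|\ge(\delta/2e)^k$ outside at most $k$ disks whose radii sum to at most $\delta$. Merging intersecting disks, we make their closures disjoint. Let $\cD_a$ be those closed disks which contain eigenvalues, and $\Pi_a$ the corresponding spectral projectors. Since $\|(\mu-A)^{-1}\|\le\|\mu-A\|^{k-1}/|\det(\mu-A)|$, integration over $\partial\cD_a$ gives
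\begin{equation}\label{eq:proj}
\|e^{Aw}\Pi_a\|\le\frac\kappa k\max_{\mu\in\cD_a}|e^{\mu w}|,\qquad\kappa=(CM/\delta)^k.
\end{equation}
Choose $C_1$ so large that $\eta:=8kMe^{-T}/\delta\le1/(4\kappa^2)$ and $3\kappa\le e^T$.

Fix $z_0$ with $\Re z_0\le-T$. Choose $a$ with $|\Pi_aF(z_0)|\ge|F(z_0)|/k$, and an eigenvalue $\la=\la(z_0)\in\cD_a$. We claim that
\begin{equation}\label{eq:support}
U(z)\ge U(z_0)+\Re\bigl(\la(z-z_0)\bigr)-7\delta|z-z_0|-T\qquad(x\le-T).
\end{equation}
Write $z=z_0+Le^{i\theta}$ and $\sigma=\Re(\la e^{i\theta})$, and project the disks to $\bR$ by $\mu\mapsto\Re(\mu e^{i\theta})$. There is $s\in[\sigma-7\delta,\sigma-2\delta]$ at distance at least $\delta/k$ from all the projections. The projection of $\cD_a$ lies to the right of $s$.

Put $G(\tau)=e^{-s\tau}F(z_0+\tau e^{i\theta})$ and $G_*=\max_{[0,L]}|G|$. Apply variation of constants to each component $\Pi_bG$, starting from $\tau=0$ if $\cD_b$ projects to the left of $s$, and from $\tau=L$ otherwise. By \eqref{eq:proj}, the kernels are bounded by $\frac\kappa ke^{-\delta|\tau-\tau'|/k}$. Therefore
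$$G_*\le\kappa\bigl(|G(0)|+|G(L)|+\eta G_*\bigr),\qquad|G(0)|\le k|\Pi_aG(0)|\le\kappa\bigl(|G(L)|+\eta G_*\bigr).$$
The first inequality gives $G_*\le2\kappa(|G(0)|+|G(L)|)$. The second then gives $|G(0)|\le3\kappa|G(L)|$, which implies \eqref{eq:support}.

Now put
$$\phi(z)=\sup_{\Re z_0\le-T}\Bigl(U(z_0)+\Re\bigl(\la(z_0)(z-z_0)\bigr)-7\delta|z_0-z_*|\Bigr).$$
This function has the required form. Its upper bound follows from \eqref{eq:support}, and its lower bound from the choice $z_0=z$.
\end{proof}

Far to the left, $F$ is close to a solution of the limit system, regardless of resonances.

\begin{lm}\label{lm:shadow}
Let $T_2=C_2k\log M$. There is a solution $\tilde F$ of $\tilde F'=A\tilde F$ such that $|F-\tilde F|\le\frac12e^{x/4}|F|$ for $x\le-T_2$, $|y|\le4$.
\end{lm}

\begin{proof}
Use Lemma~\ref{lm:trop} and the notation of its proof with $\delta=0.01$ and $z_*=0$. Let $\mu_a$ be the center of $\cD_a$. On the rectangle $\{-L\le x\le-T,\ |y|\le4\}$, let $z_a$ be a minimum point of the convex function $\phi_a(z)=\phi(z)-\Re(\mu_az)+x/2$. Integrating along segments, put
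$$\tilde F(z)=F(z)-\sum_a\int_{z_a}^ze^{A(z-\zeta)}\Pi_aB(\zeta)F(\zeta)\,d\zeta.$$
Then $\tilde F'=A\tilde F$. By convexity, $\phi_a(\zeta)\le\phi_a(z)$ on $[z_a,z]$. Using \eqref{eq:proj}, and Lemma~\ref{lm:trop} at both $\zeta$ and $z$, we bound the norm of the integrand by
$$\frac{8M\kappa}k\exp\Bigl(U(z)+2T+\frac x2+0.08|z|+\frac{\Re\zeta}2+0.08|\zeta|\Bigr)\le\frac{CM\kappa}k\,e^{2T+0.4x-0.4|\zeta|}\,|F(z)|.$$
Hence $|F-\tilde F|\le CM\kappa e^{2T+0.4x}|F|$ on the rectangle, uniformly in $L$. Let $L\to\infty$ along a sequence for which $\tilde F$ converges. Since $\log(M\kappa e^{2T})\le Ck\log M$, the lemma holds for large $C_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:semi}]
Put $T_1=C_3k\log2K$, where $C_3$ is large compared with $C_1$ and $C_2$. We divide the semistrip into three parts.

\smallskip
\emph{The part $-T_1\le x\le-5$.} By Lemma~\ref{lm:disk}, it contains at most $CkM\log2K$ zeros.

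\smallskip
\emph{The part $x\le-T_2-1$.} The first component $\tilde f$ of $\tilde F$ is a nontrivial solution of the limit equation, and Lemma~\ref{lm:disk} applies to both $f$ and $\tilde f$. By \eqref{eq:log} with $\gamma=1/(21k)$ and Lemma~\ref{lm:shadow},
$$\iint_{x\le-T_2,\ |y|\le4}\bigl|\log|f/\tilde f|\bigr|\le Ck\sum_{\nu\ge0}e^{-\nu/(84k)}\le Ck^2.$$
Apply Green's formula with cutoffs that have bounded Laplacians and exhaust this part. It shows that the number of zeros is at most $N(\tilde f,4)+Ck^2$. By Proposition~\ref{pr:const}, this is at most $C(E+Kk^2)$.

\smallskip
\emph{The part $-T_2-1<x<-T_1$.} By the choice of $C_3$, it is empty unless $K\le M^{1/8}$, which we now assume. Let $\cE(s)$ be the piecewise linear function with $\cE(\Re\la_j)=\sum_{i<j}q(\Delta_i)$ which is constant on each side of $[\Re\la_1,\Re\la_n]$. It is nondecreasing and $K^2$-Lipschitz, with values in $[0,E]$.

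For each integer $\nu\in[T_1-1,T_2+2]$, apply Lemma~\ref{lm:trop} with $\delta_\nu=Me^{-\nu/(2C_1k)}$ and $z_*=-\nu$. Then $T=\nu/2$, and we obtain a function $\phi$ with
$$|U-\phi|\le e_\nu:=35\delta_\nu+\nu\qquad\text{for }|x+\nu|\le2,\ |y|\le4.$$
Lemma~\ref{lm:max} gives $\Delta\phi\le\partial_x\cE(\phi_x)$. Put $\sigma_\nu(y)=U(-\nu+1+iy)-U(-\nu+iy)$. By convexity of $\phi$,
$$\sigma_{\nu+2}(y)-2e_\nu\le\phi_x\le\sigma_{\nu-1}(y)+2e_\nu\qquad\text{for }|x+\nu|<1,\ |y|<4.$$
By Lemma~\ref{lm:disk}, the integral of $\bigl|\log|f|-\phi\bigr|$ over the last rectangle is at most $C(k+e_\nu)\le Ce_\nu$. By Green's formula, the number of zeros in $\{|x+\nu|\le\frac12,\ |y|\le\pi\}$ is therefore at most
$$CK^2e_\nu+\int_{-4}^4\bigl(\cE(\sigma_{\nu-1}(y))-\cE(\sigma_{\nu+2}(y))\bigr)dy.$$
When we sum over $\nu$, the integrals telescope to at most $24E$. Since $C_3\ge4C_1$ and $k\le\sqrt M$, we also have
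$$K^2\sum_\nu e_\nu\le CK^2kMe^{-T_1/(2C_1k)}+CM^{1/4}k^2\log^2M\le CkM.\qedhere$$
\end{proof}

Theorems~\ref{th:crit} and~\ref{th:bound} are now proved.

\medskip\noindent
Step 6. Extremal equations.

It remains to prove the lower bound in Theorem~\ref{th:sharp}. For every $\beta\ge k^2$ we construct equations of order $k$, size at most $C\beta$ and tilts at most $K$, one with $\cN\ge c\beta K\min(K,k)$ and one with $\cN\ge c\beta k\log2K$. Taking $\beta=cM$ then finishes the proof.

\smallskip
\emph{The term $K\min(K,k)$.} We use Euler equations $P(D)f=0$ in which the $j$th coefficient of $P$ has modulus at most $\beta^j$. Their size is at most $3\beta$ by Step 2, their tilts at $0$ and $\infty$ coincide, and $\cN\ge E_0$ by Lemma~\ref{lm:lower}.

If $\min(K,k)<6$, take $P=\la^{k-1}(\la-\beta e^{i\theta})$ with $\cos\theta=1/K$. Then $E_0=\beta K$.

Otherwise, let $n$ be the largest integer with $n\le\min(K,k)$ and $n\equiv2\pmod4$. Put $\theta=\pi/(2K)$ and $P=\la^{k-n}(\la^n-\beta^ne^{in\theta})$. Every difference of distinct roots makes an angle of at least $\theta$ with the imaginary axis, so the tilt is at most $1/\sin\theta\le K$. The chords joining the two roots $\beta e^{i(\theta\pm2\pi j/n)}$, $0<j<n/2$, have disjoint real projections. By subadditivity,
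$$E_0\ge\sum_{0<j<n/2}\frac{2\beta\sin(2\pi j/n)}{\sin\theta}\ge c\beta nK.$$

\smallskip
\emph{The term $k\log2K$.} The previous examples suffice unless $k\ge4$ and $K\le k$, which we now assume. For $m\in\{k-1,k\}$ put
$$w(t)=\beta\int_0^ts^{1/m-1}(1-s)^{-2/m}ds,\qquad r=w''/w'.$$
The functions $e^{\omega w}$, $\omega^m=1$, form a basis of solutions for the operator
$$L_m=(\partial_t-(m-1)r)\cdots(\partial_t-r)\partial_t-\beta^mt^{1-m}(1-t)^{-2}.$$
Its exponents are $j/m$ at $0$ and $\infty$, and $j(1-2/m)$ at $1$, where $0\le j<m$.

The size of $L_m$ is at most $C\beta$. Indeed, let $\rho=\dist(t,\{0,1\})$. The Taylor series in $s$ of each $jr(t+s)$ is majorized by that of $2m/(\rho-s)$. So the $j$th coefficient of the product is bounded by that of $(\rho-s)^{2m}\partial_s^m(\rho-s)^{-2m}$ at $s=0$, which is at most $(3m^2/\rho)^j$. The last term of $L_m$ has modulus at most $2(\beta/\rho)^m$.

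First take $m=k$ and $\Im\omega\ge\frac12$. The function $w$ maps $(0,\frac12)$ onto a real interval of length at least $k\beta/2$. For small $\eta>0$, the solution $e^{w\Re\omega}\sin(w\Im\omega-i\eta)$ thus has at least $ck\beta$ zeros just above the cut. This settles the case of bounded $K$.

Now take $m=k-1$. Let $H$ be a large absolute constant, and assume that $K':=K/(3H)\ge e^2$. Put
$$\mu=-\beta/K'+iH\beta,\qquad L=\bigl(\partial_t-(\mu-m)/t\bigr)L_m.$$
By Cauchy's estimates, $L$ has size at most $CH\beta$. Its additional exponents at $0,1,\infty$ are $\mu,m,-\mu$. Since $\beta/K'\ge2$, all its tilts are at most $1+2HK'\le K$.

We need a solution of $Lf=0$ close to $t^\mu$. Write $t^mL_m=D^m+\sum b_j(t)D^{m-j}$, where $|b_j|\le(C\beta)^j$ for $|t|\le\frac12$. Consider the algebra of power series with the norm $\sum|u_n|4^{-n}$. In it, $\|b_j\|\le2(C\beta)^j$, and the operator $J:t^n\mapsto t^n/(\mu+n)$ has norm at most $1/(H\beta)$. For large $H$, the equation $u+\sum b_jJ^ju=1$ therefore has a solution with $\|u-1\|\le\frac12$. The function $f_0=\mu^mt^\mu J^mu$ satisfies $L_mf_0=\mu^mt^{\mu-m}$, so $Lf_0=0$. As $|\mu/(\mu+n)|^m\le2^n$, we get $|t^{-\mu}f_0-1|\le\frac12$ for $|t|\le\frac18$.

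Put $t=e^z$ and $\tau=e^{x/m}$. In the rectangle $Q=\{-m\log K'<x<-3,\ 0<y<2\pi\}$ we have
$$\log|f_0|=-\beta x/K'-H\beta y+O(1),\qquad\Re(\omega w)=m\beta\tau\Re\omega+O(\beta).$$
Here and below the constants do not depend on $H$. The function $-\beta x/K'=-(m\beta/K')\log\tau$ is convex in $\tau\in[1/K',1]$, with slopes in $[-m\beta,0]$. Each of these slopes is within $\pi\beta$ of one of the numbers $m\beta\Re\omega$. Taking the supporting lines with slopes $m\beta\Re\omega$, we find real $c_\omega$ such that
$$\max_\omega\bigl(c_\omega+\Re(\omega w)\bigr)=-\beta x/K'+O(\beta)\quad\text{in }Q.$$
Let $V$ be the logarithm of the largest modulus among the $k$ solutions $e^{\pi H\beta}f_0$ and $e^{c_\omega+\omega w}$. Then
$$V=-\beta x/K'+H\beta\max(0,\pi-y)+O(\beta)\quad\text{in }Q.$$

Let $f$ be the sum of these solutions with independent random coefficients, uniform on the unit circle. By Jensen's formula, $V\le\mathbb E\log|f|\le V+\log k$. Take a cutoff with values in $[0,1]$, supported in $Q$, with bounded Laplacian, and equal to $1$ on the middle third of $Q\cap\{y=\pi\}$. Green's formula shows that the expected number of zeros of $f$ in $Q$ is at least $(cH-C)\beta m\log K'$. For a sufficiently large fixed $H$, this gives $\cN\ge c\beta k\log2K$. Theorem~\ref{th:sharp} is proved. \qed

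\begin{rem}\label{rm:cover}
Let $\la=\log2+i\pi$, and consider the third order Euler equation with exponents $0,0,\eps\la$, where $\eps>0$ is small. It is globally non-oscillating. We show that the complement of an admissible cut is never a finite union of connected open sets in each of which every nontrivial solution has at most two zeros.

In the variable $w=\eps\log t$ the solutions are spanned by $1,w,e^{\la w}$. A nontrivial solution vanishes at three distinct points $w_0-a,w_0,w_0+b$ whenever
$$\Phi(a,b):=be^{-\la a}+ae^{\la b}-a-b=0.$$
We have $\Phi(1,2)=0$, and the partial derivatives $\la+3$ and $4\la-\frac32$ at this point are independent over $\bR$. So $\Phi$ has nonzero winding number along the boundary of a small real square centered at $(1,2)$.

One of the finitely many open sets has $0$ in its closure. In the variable $w$, it contains arbitrarily long paths, measured horizontally, inside a strip of height $3\pi\eps$. Choose $w_0$ in the middle of such a path. Let $w_0-a$ and $w_0+b$ run over two subarcs along which $\Re a$ and $\Re b$ traverse the sides of our square. Since $|\Im a|,|\Im b|\le3\pi\eps$, the winding number persists for small $\eps$. Hence $\Phi(a,b)=0$ for some such $a,b$, and a nontrivial solution has three zeros in this open set.
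\end{rem}

\end{document}
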